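\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\Str}{\mathrm{Str}\,}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}

\begin{document}

\begin{center}\Large\bf
Stiffness and anomalous currents of the chiral superfluid\\ in an arbitrary gluon field
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

The chiral superfluid model of the quark-gluon plasma rests on an axion-like Lagrangian, obtained by bosonizing the quark modes below a cutoff $\Lambda$ and expanding in $1/\Lambda$. In this paper we dispense with the expansion. First, we express the kinetic term and the anomalous currents exactly through the Dirac eigenmodes. Second, for completely monotone cutoffs at zero temperature, we prove that the known kinetic coefficient $N_c\Lambda^2/4\pi^2$ is the minimum of the direction-averaged stiffness over all gauge fields. Third, we extend the bound to any temperature, with an explicit factor independent of the field. We also find exactly which cutoffs leave the static chiral magnetic, chiral electric and dipole wave coefficients uncorrected. Finally, we prove that no gauge field lowers the Dirac heat trace below its free thermal value, and we show that an isolated near-zero band has a stiffness given by its quantum metric.

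\section{Introduction}

Heavy-ion collisions combine deconfined quarks with strong magnetic fields, so the axial anomaly may show up in them as a macroscopic current \cite{FKW}. Kalaydzhyan \cite{K} proposed to describe such currents at $T_c<T\lesssim 2T_c$ by a two-component fluid. Finite-mode bosonization \cite{AB} replaces the quark modes with Dirac eigenvalues below $\Lambda$ by a pseudoscalar $\theta$, with
\begin{align}
\mathcal L_\theta=\frac{N_c\Lambda^2}{4\pi^2}\,\partial_\mu\theta\,\partial_\mu\theta
+\frac{g^2}{16\pi^2}\,\theta\, G^a_{\mu\nu}\widetilde G^a_{\mu\nu}
+\frac{N_c}{8\pi^2}\,\theta\, F_{\mu\nu}\widetilde F_{\mu\nu}+\dots \label{old}
\end{align}
We call the first coefficient the stiffness. The last term produces the chiral magnetic effect (CME), the chiral electric effect (CEE) \cite{NO} and the chiral dipole wave (CDW).

Eq.~(\ref{old}) is the beginning of an asymptotic series. It requires $\Lambda^2$ to be much larger than $T^2$ and all field strengths. Two of the three estimates of the cutoff in \cite{K}, $\Lambda\sim T$ and $\Lambda\sim\sqrt{eB}$, violate this condition, and a fluctuating gluon field obeys no bound at all. Later accounts of the model \cite{K2} use the same expansion. Mottola and Sadofyev \cite{MS} derived chiral superfluidity microscopically, but at zero temperature and with negligible interactions. In the pion phase the analogous couplings do receive thermal corrections \cite{PTT,K3}. These works leave open whether strong gluon fields can destroy the stiffness or change the currents.

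We answer both questions configuration by configuration. Let $K_{\mu\nu}$ be the exact stiffness tensor. For a rational cutoff function, any gauge field and any temperature we prove
\begin{align}
\frac14\sum_\mu K_{\mu\mu}\;\ge\;\frac{N_c\Lambda^2}{4\pi^2}\,\tanh^8\!\Big(\frac{\sqrt2\,\Lambda}{8T}\Big).\label{main}
\end{align}
At $T=0$ the bound holds for every completely monotone cutoff and is attained. The sharp cutoff of \cite{K} has to be smoothed, since it violates the bound. We also prove that the CEE coefficient in (\ref{old}) is exact for every cutoff. The CME and CDW coefficients are exact for all fields and all temperatures up to $T$ if and only if the Fourier transform of the cutoff function vanishes outside $[-1/T,1/T]$. No constant depends on the gluon field or the volume, so the results hold for quenched and dynamical quarks alike.

Several earlier ideas enter. Stern \cite{Stern} wrote the pion decay constant as a sum over pairs of Dirac modes, and our formula for $K_{\mu\nu}$ extends his to a general cutoff. Vafa and Witten \cite{VW} used the index theorem to bound Dirac eigenvalues uniformly in the gauge field. Peotta and T\"orm\"a \cite{PT} related the superfluid weight of an isolated flat band to its quantum metric and bounded it by a Chern number (see \cite{table} for recent extensions). Our index identities are standard consequences of the superconnection formalism \cite{QB}, applied to the family of operators used in the Nahm transform \cite{BvB}. The usual H\"older estimate of such expressions \cite{JLO} bounds them by the heat trace. The main new step is a stronger estimate, which bounds the four-form index density by the stiffness itself. It has the optimal constant and needs no spectral gap.

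\section{Bosonization without the large-cutoff expansion}

\subsection{The action}

Consider one massless flavor in a smooth Hermitian field $\mathcal A_\mu=A_\mu+gG^a_\mu T^a$, with the electric charge absorbed into $A_\mu$. The field is periodic up to gauge transformations in a Euclidean box with sides $L_1,L_2,L_3$, $L_4=\beta=1/T$ and volume $V$. Quarks are antiperiodic in time. The $\gamma$-matrices are Hermitian, $\gamma_5=\gamma_1\gamma_2\gamma_3\gamma_4$, and $\Gamma_\mu=i\gamma_5\gamma_\mu$. With $\Pi_\mu=-i\partial_\mu+\mathcal A_\mu$, the chirally rotated Dirac operator is
\begin{align}
D=e^{\gamma_5\theta}\,\gamma_\mu(\Pi_\mu+k_\mu)\,e^{\gamma_5\theta}
=\gamma_\mu(\Pi_\mu+k_\mu)+\Gamma_\mu\partial_\mu\theta,\qquad D\psi_n=\lambda_n\psi_n .
\end{align}
It is Hermitian and anticommutes with $\gamma_5$. The constants $k_\mu$ twist the boundary conditions, and the shift $k_\mu\to k_\mu+2\pi/L_\mu$ is a gauge transformation.

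We repeat the field periodically and let the quarks move in infinite space. By Bloch's theorem, a quantity per unit volume at temperature $T$ is then the average over $k_1,k_2,k_3$ at $k_4=0$. The average over all four $k_\mu$ will be denoted by a bar. It describes quarks on $\mathbb R^4$, i.e.\ at zero temperature. The periods $L_\mu$ are arbitrary.

A cutoff is a smooth nonincreasing function $p(z)$ of $z=\lambda^2$ with $p(0)=1$ and $p(\infty)=0$. We assume that $h=-p'$ and its derivatives are $O(z^{-4})$, and we define
\begin{align}
\Lambda^2=\int_0^\infty p(z)\,dz .
\end{align}
For a step function this is the $\Lambda$ of \cite{K}. The bosonized action is the integrated anomaly of the retained modes \cite{AB},\footnote{We keep $D$ Hermitian. The action for a unitary rotation is $-S[i\theta]$. It has the same quadratic term, and the usual Euclidean factor of $i$ in the topological term.}
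\begin{align}
\delta S=-2\,\Tr\big[\gamma_5\,\delta\theta\;p(D^2)\big],\qquad S[0]=0 .\label{action}
\end{align}
Since $\delta\lambda_n=2\lambda_n\langle\psi_n|\gamma_5\delta\theta|\psi_n\rangle$, for a step function $-S$ is the change in the logarithm of the truncated determinant.

\subsection{Stiffness and anomalous response}

Under a bounded perturbation $\delta D$, first-order perturbation theory gives
\begin{align}
[\delta p(D^2)]_{nm}&=-w_{nm}(\lambda_n+\lambda_m)\,\delta D_{nm},\\
w_{nm}&=\frac{p(\lambda_n^2)-p(\lambda_m^2)}{\lambda_m^2-\lambda_n^2}
=\int_0^1 ds\;h\big(s\lambda_n^2+(1-s)\lambda_m^2\big)\ge0 .\label{w}
\end{align}
For bounded Hermitian operators define
\begin{align}
(X,Y)=\sum_{n,m}w_{nm}X_{mn}Y_{nm}.\label{form}
\end{align}
This form is real, symmetric and positive semidefinite. It is linear in $h$, and $(X,X)$ increases with $h$. To check convergence, note that $w_{nm}\le \mathrm{const}\,(1+\lambda_n^2)^{-4}$ for $\lambda_m^2\ge\lambda_n^2$. Splitting the matrix $w_{nm}Y_{nm}$ into the corresponding partial rows and columns bounds its trace norm by $\mathrm{const}\,\|Y\|\sum_n(1+\lambda_n^2)^{-4}<\infty$.

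Now use $\{D,\gamma_5\,\delta\theta\}=\Gamma_\mu\partial_\mu\delta\theta$. It absorbs the factor $\lambda_n+\lambda_m$, so a second variation $\delta'$ of (\ref{action}) is
\begin{align}
\delta'\delta S=2\,\big(\Gamma_\mu\partial_\mu\delta\theta,\;\Gamma_\nu\partial_\nu\delta'\theta+\gamma_\nu\,\delta'\!A_\nu\big).\label{hess}
\end{align}
The part quadratic in $\theta$ is symmetric, so (\ref{action}) is integrable. It is also nonnegative, so $S[\theta]$ is convex in every gauge field.

A plane wave of momentum $q$ connects the Bloch momenta $k$ and $k+q$, and the sum (\ref{form}) is continuous in $q$. At $q=0$ the two kernels in (\ref{hess}) become
\begin{align}
K_{\mu\nu}(k)=\frac{(\Gamma_\mu,\Gamma_\nu)}{V}=\frac{(\gamma_\mu,\gamma_\nu)}{V},\qquad
\sigma_{\mu\nu}(k)=\frac{(\gamma_\mu,\Gamma_\nu)}{V}=-\sigma_{\nu\mu}(k),\label{Ks}
\end{align}
where we used $[\gamma_5,D^2]=0$. We write $K_{\mu\nu},\sigma_{\mu\nu}$ for the values at temperature $T$ and $\bar K_{\mu\nu},\bar\sigma_{\mu\nu}$ for the full averages. At $\theta=0$ they give the kinetic term $K_{\mu\nu}\partial_\mu\theta\partial_\nu\theta$ and the current $\delta S/\delta A_\mu=2\sigma_{\mu\nu}\partial_\nu\theta$. For $T>0$, the temporal components are the kernels at zero Matsubara frequency. Formally putting $p=m^2/(z+m^2)$ turns $\frac14\sum_\mu K_{\mu\mu}$ into Stern's expression \cite{Stern} for $F_\pi^2$.

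\subsection{Two index identities}

Take first $p=e^{-tz}$, so that $\Lambda^2=1/t$. Put $\rho=e^{-tD^2}$ and
\begin{align}
\dl X_1,\dots,X_r\dr=\mathbb E\;\Tr\big(X_1\rho^{s_1}\cdots X_r\rho^{s_r}\big),
\end{align}
where $\mathbb E$ is the uniform average over $s_i\ge0$, $\sum s_i=1$. By (\ref{w}), $(X,Y)=t\dl X,Y\dr$ is a Duhamel two-point function. We need the quantities
\begin{align}
I_{\mu\nu}&=t\,\dl\gamma_5\gamma_\mu,\gamma_\nu\dr=iV\sigma_{\mu\nu}(k),\\
I&=\frac{t^2}{24}\,\epsilon_{\mu\nu\alpha\beta}\,\dl\gamma_5\gamma_\mu,\gamma_\nu,\gamma_\alpha,\gamma_\beta\dr .
\end{align}

Following \cite{QB}, let $\mathbb A=d+\sqrt t\,D$. Here $d$ is the exterior derivative in $k$, and the $dk_\mu$ anticommute with chirality-odd operators. Then $\mathbb A^2=tD^2+\sqrt t\,dk_\mu\gamma_\mu$. Expand $\Str e^{-\mathbb A^2}$, with $\Str=\Tr\gamma_5$, in the last term. A term of even order $r$ contains $r+1$ heat operators. The first and last merge under the trace, which produces a factor equal to their combined length $s_r$. The antisymmetrized integrand is cyclically symmetric, so this factor may be replaced by $1/r$. The two-form and four-form components are therefore $I_{\mu\nu}$ and $I$, up to overall signs.

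The supertrace vanishes on graded commutators. Hence, for any parameter $u$,
\begin{align}
\partial_u\Str e^{-\mathbb A^2}=-\Str\big[\mathbb A,\,\partial_u\mathbb A\;e^{-\mathbb A^2}\big]
=-d\,\Str\big(\partial_u\mathbb A\;e^{-\mathbb A^2}\big).
\end{align}
All the operators under the trace are smoothing, and the last supertrace is periodic in $k$ by gauge invariance. Take $u$ to be $t$ or the amplitude of $\theta$. It follows that $\bar I$, and the average of $I_{\mu\nu}$ over $k_\mu$ and $k_\nu$, depend on neither.

We evaluate them at $\theta=0$, $t\to0$, absorbing $k$ into $\Pi$. Then $D^2=\Pi^2+\mathcal M$ with $\mathcal M=-\frac i2\gamma_\alpha\gamma_\beta\mathcal F_{\alpha\beta}$, where $\mathcal F$ is the field strength of $\mathcal A$. The operator $e^{-t\Pi^2}$ commutes with the $\gamma$-matrices, and its kernel on the diagonal is $(4\pi t)^{-2}(1+O(t))$. By H\"older's inequality, the terms of order $j$ or higher in $\mathcal M$ contribute $O(t^{j-2})$ to $\dl\cdots\dr$. Only $j=0$ survives in $I$, and
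\begin{align}
\bar I=\frac{N_cV}{4\pi^2}.\label{four}
\end{align}
In $I_{\mu\nu}$ the term $j=0$ has zero spin trace and only $j=1$ survives. Both positions of $\mathcal M$ give the spin trace $-4i\widetilde{\mathcal F}_{\mu\nu}$, where $\widetilde{\mathcal F}_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}\mathcal F_{\alpha\beta}$. The gluons drop out of the color trace, which leaves
\begin{align}
\big\langle\sigma_{\mu\nu}(k)\big\rangle_{k_\mu,k_\nu}=\frac{N_c}{4\pi^2}\,\widetilde F_{\mu\nu}.\label{two}
\end{align}
From here on $F_{\mu\nu}$ denotes the volume average of the electromagnetic field.

Eq.~(\ref{two}) extends to every cutoff. By (\ref{w}), its left side equals $\int h(z)\,d\varsigma(z)$, with a signed measure $\varsigma$ of polynomial growth that does not depend on $p$. We have just shown that $\int e^{-tz}d\varsigma=N_c\widetilde F_{\mu\nu}/4\pi^2t$ for all $t>0$. Uniqueness of the Laplace transform gives $d\varsigma=(N_c\widetilde F_{\mu\nu}/4\pi^2)\,dz$, and $\int h\,dz=1$.

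\subsection{Lower bound on the stiffness}

Let us show that Hermitian operators with $\|X_i\|\le1$ satisfy
\begin{align}
\big|\dl X_1,X_2,X_3,X_4\dr\big|\le\frac14\sum_{i=1}^4\dl X_i,X_i\dr .\label{lemma}
\end{align}
It is enough to treat matrices, since one can compress the $X_i$ to the lowest eigenspaces of $D^2$ and pass to the limit. With $s_0\equiv s_4$, define
\begin{align}
u_i=s_{i-1}+s_i\le1,\qquad y_i=\frac{s_{i-1}}{u_i},\qquad
C_i(y)=\Tr\big(X_i\rho^{y}X_i\rho^{1-y}\big)\ge0 .
\end{align}
Give half of each heat operator to each of its two neighbors. Since $\sum_iu_i/2=1$, H\"older's inequality for Schatten norms yields
\begin{align}
\big|\Tr(X_1\rho^{s_1}\cdots X_4\rho^{s_4})\big|\le\prod_i\big\|\rho^{s_{i-1}/2}X_i\,\rho^{s_i/2}\big\|_{2/u_i}.\label{holder}
\end{align}
The $i$-th operator on the right is the value at $\zeta=u_i$ of
\begin{align}
\Phi_i(\zeta)=\rho^{\,\zeta y_i/2}\,X_i\,\rho^{\,\zeta(1-y_i)/2},
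\end{align}
which is analytic and bounded in the strip $0\le\mathrm{Re}\,\zeta\le1$. Imaginary powers of $\rho$ are unitary. Thus $\|\Phi_i\|_\infty\le1$ on the line $\mathrm{Re}\,\zeta=0$, and $\|\Phi_i\|_2=C_i(y_i)^{1/2}$ on the line $\mathrm{Re}\,\zeta=1$. The three-lines theorem for Schatten norms \cite{Simon} states that bounds $b_0$ and $b_1$ in these two norms imply $\|\Phi(u)\|_{2/u}\le b_0^{1-u}b_1^{u}$. So (\ref{holder}) is at most
\begin{align}
\prod_iC_i(y_i)^{u_i/2}\le\sum_i\frac{u_i}{2}\,C_i(y_i),\label{amgm}
\end{align}
by the inequality between weighted geometric and arithmetic means. Under the uniform measure on the simplex, $y_i$ is uniform on $[0,1]$ and independent of $u_i$, and $\mathbb E\,u_i=1/2$. Since $\int_0^1C_i\,dy=\dl X_i,X_i\dr$, averaging (\ref{amgm}) proves (\ref{lemma}).

Apply (\ref{lemma}) to each of the 24 terms of $I$, with $X_1=\Gamma_\mu$. By (\ref{Ks}), at every $k$
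\begin{align}
|I|\le\frac{tV}{4}\sum_\mu K_{\mu\mu}(k).
\end{align}
Averaging over $k$ and using (\ref{four}), we arrive at
\begin{align}
\boxed{\;\frac14\sum_\mu\bar K_{\mu\mu}\ge\frac{N_c\Lambda^2}{4\pi^2}\;}\label{zeroT}
\end{align}
Both sides are linear in $p$. The bound therefore holds for every completely monotone cutoff, i.e.\ for $p(z)=\int e^{-tz}\,d\alpha(t)$ with a probability measure $\alpha$. For free quarks $\gamma_\mu$ commutes with $D^2$, and
\begin{align}
\bar K_{\mu\nu}=4N_c\,\delta_{\mu\nu}\int\frac{d^4k}{(2\pi)^4}\,h(k^2)=\frac{N_c\Lambda^2}{4\pi^2}\,\delta_{\mu\nu}.
\end{align}
The coefficient in (\ref{old}) is thus the minimum over all gauge fields.

We will also need an anisotropic version. Let $0<c\le1$. On the left of (\ref{amgm}), write the factor belonging to the time direction as $C^{u/2}=c^{-u/2}(cC)^{u/2}\le c^{-1/2}(cC)^{u/2}$. The same steps then give
\begin{align}
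c^{1/2}\bar K_{44}+c^{-1/2}\sum_{i=1}^3\bar K_{ii}\ge\frac{N_c\Lambda^2}{\pi^2}.\label{aniso}
\end{align}
There is an upper bound as well. For these cutoffs $h$ is convex, so $2w_{nm}\le h(\lambda_n^2)+h(\lambda_m^2)$. Together with $\sum_m|(\gamma_\mu)_{nm}|^2=1$ this gives, for each $\mu$,
\begin{align}
K_{\mu\mu}(k)\le\frac1V\,\Tr h(D^2).\label{upper}
\end{align}

\subsection{Finite temperature}

In the plasma we may not average over $k_4$. Call a cutoff \emph{band-limited to $\ell$} if
\begin{align}
p(\lambda^2)=\int_0^\ell du\;\varphi(u)\cos u\lambda .\label{band}
\end{align}
Let us show that for $\ell\le\beta$ neither $K_{\mu\nu}(k)$ nor $\sigma_{\mu\nu}(k)$ depends on $k_4$. The identity
\begin{align}
\frac{\cos u\lambda-\cos u\lambda'}{\lambda'^2-\lambda^2}=\int_0^udv\,\cos v\lambda\;\frac{\sin(u-v)\lambda'}{\lambda'}
\end{align}
turns (\ref{form}) into $(X,Y)=\Tr X\mathcal T$, with the trace-class operator
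\begin{align}
\mathcal T=\int_0^\ell du\,\varphi(u)\int_0^udv\;\cos(vD)\,Y\,\frac{\sin(u-v)D}{D}.
\end{align}
The operator $e^{ivD}$ propagates with at most unit speed, whatever the fields are \cite{Chernoff}. If $Y$ is a constant spin matrix, $\mathcal T$ therefore enlarges the support of a spinor by at most $\ell$.

Suppose $\ell<\beta$. Cut the time circle into slabs thinner than $\beta-\ell$ and compute the trace slab by slab. A spinor supported in a slab cannot return to it by going around the circle. Each diagonal block of $X\mathcal T$ is thus the same as on the unrolled time axis. There $k_4$ is removed by conjugation with $e^{ik_4x_4}$, which preserves the trace of the block. The case $\ell=\beta$ follows by dominated convergence, taking $p(bz)$ with $b\uparrow1$. Combining this with (\ref{two}), we obtain
\begin{align}
\boxed{\;K_{\mu\nu}=\bar K_{\mu\nu},\qquad\sigma_{\mu\nu}=\frac{N_c}{4\pi^2}\widetilde F_{\mu\nu}\qquad(\ell\le1/T)\;}\label{exact}
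\end{align}

Eqs.~(\ref{zeroT}) and (\ref{exact}) concern different classes of cutoffs. Monotonicity in $h$ connects them. Take the completely monotone cutoff
\begin{align}
p(z)=\frac{M^6}{(z+M^2)^3},\qquad h(z)=\frac{3M^6}{(z+M^2)^4},\qquad M=\sqrt2\,\Lambda,\label{rational}
\end{align}
and compare it with
\begin{align}
h_*(\lambda^2)=h(\lambda^2)\Big(1-\varepsilon\cos\frac{\beta\lambda}{4}\Big)^4,\qquad\varepsilon=\frac1{\cosh(\beta M/4)} .\label{star}
\end{align}
The bracket cancels the poles at $\lambda=\pm iM$, so $h_*(\lambda^2)$ is entire and of exponential type $\beta$. By the Paley--Wiener theorem, the Fourier transform of $\lambda h_*(\lambda^2)$ is supported in $[-\beta,\beta]$. Hence $p_*(z)=\int_z^\infty h_*$ is band-limited to $\beta$. Its normalization plays no role in the first equality of (\ref{exact}). Since $(1-\varepsilon)^4h\le h_*\le(1+\varepsilon)^4h$, each diagonal component obeys
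\begin{align}
K_{\mu\mu}[h]\ge\frac{K_{\mu\mu}[h_*]}{(1+\varepsilon)^4}=\frac{\bar K_{\mu\mu}[h_*]}{(1+\varepsilon)^4}\ge\tau\,\bar K_{\mu\mu}[h],\qquad
\tau=\Big(\frac{1-\varepsilon}{1+\varepsilon}\Big)^4=\tanh^8\frac{M}{8T}.\label{compare}
\end{align}
With (\ref{zeroT}) this proves (\ref{main}):
\begin{align}
\boxed{\;\frac14\sum_\mu K_{\mu\mu}\ge\kappa\equiv\tau\,\frac{N_c\Lambda^2}{4\pi^2}\;}\label{finiteT}
\end{align}
For the estimate $\Lambda=3$~GeV of \cite{K}, $\tau\approx0.92$ at $T=200$~MeV and $\tau\approx0.63$ at $T=300$~MeV.

For small $\Lambda/T$ one can do better. If $M\le M'$, the functions (\ref{rational}) satisfy $h_M\ge(M/M')^6h_{M'}$. Choosing $M'=12T$, we may replace $\tau$ in (\ref{finiteT}) by $(M/12T)^4\tanh^8(3/2)$ whenever $M\le12T$. Free quarks have
\begin{align}
K_{\mu\mu}=\frac{3N_cTM^6}{16\pi}\sum_n(\omega_n^2+M^2)^{-5/2},\qquad\omega_n=(2n+1)\pi T,
\end{align}
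with the same power $M^6/T^4$ at small $M$. The bound is thus optimal up to a numerical factor for all $\Lambda/T$, and this factor tends to one for $\Lambda\gg T$.

\subsection{Role of the cutoff}\label{examples}

Two solvable examples show that the conditions on $p$ cannot be dropped. In both we take free quarks in a uniform field $F_{12}=B$. The spectrum of $D^2$ is $k_3^2+k_4^2+2j|B|$, $j\ge0$. The matrices $\gamma_3,\gamma_4$ commute with $D^2$, while $\gamma_1,\gamma_2$ flip the spin and connect adjacent $j$.

\begin{itemize}
\item[(1)] At $T=0$ the sum over $j$ telescopes for the transverse components, and
\begin{align}
\bar K_{11}=\bar K_{22}=\frac{N_c\Lambda^2}{4\pi^2},\qquad
\bar K_{33}=\bar K_{44}=\frac{N_c|B|}{4\pi^2}\Big[1+2\sum_{j\ge1}p(2j|B|)\Big].\label{landau}
\end{align}
A sharp or nearly sharp cutoff with $|B|<\Lambda^2<2|B|$ violates (\ref{zeroT}).

\item[(2)] Since $\gamma_3\Gamma_4=i\gamma_1\gamma_2$ is the spin, only $j=0$ contributes to $\sigma_{34}$. At temperature $T$ and with a constant $A_4$, Poisson summation gives
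\begin{align}
\sigma_{34}&=\frac{N_cB}{4\pi^2}\;2T\sum_n\int dk_3\;h\big(k_3^2+(\omega_n+A_4)^2\big)\nonumber\\
&=\frac{N_cB}{4\pi^2}\sum_{l\in\mathbb Z}(-1)^le^{il\beta A_4}H(|l|\beta),
\end{align}
where $H(|\mathbf r|)=\pi^{-1}\int d^2q\;h(q^2)\,e^{i\mathbf q\cdot\mathbf r}$ and $H(0)=1$. Suppose $\sigma_{34}=N_cB/4\pi^2$ for all $A_4$ and all $\beta\ge\ell$. Then $H$ vanishes outside the disc of radius $\ell$, and Fourier inversion gives (\ref{band}). Band limitation is therefore \emph{necessary} as well as sufficient for the currents to be exact in all fields at all $T\le1/\ell$.
\end{itemize}
The deviation in the second example can be complete. The free-quark estimate $\Lambda=\sqrt{2/3}\,\pi T$ of \cite{K} lies below the lowest Matsubara frequency. A sharp cutoff there retains no modes, and $K_{\mu\nu}=\sigma_{\mu\nu}=0$ at $A_4=0$.

\subsection{Number of bosonized modes}

For the number of modes we can find the optimal constant at every temperature. Let $Z(a)$ be $V^{-1}\Tr e^{-tD^2}$, averaged over the spatial twists at $k_4=a$. Eqs.~(\ref{zeroT}) and (\ref{upper}) give $\bar Z\ge N_c/4\pi^2t^2$. It remains to compare $Z(0)$ with $\bar Z$.

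With $D_0=D|_{k_4=0}$, we have $D^2=D_0^2+a\{D_0,\gamma_4\}+a^2$. By Stahl's theorem \cite{Stahl}, $\Tr e^{X-aY}$ is the Laplace transform in $a$ of a positive measure for Hermitian matrices $X,Y$. (The usual assumption $Y\ge0$ is removed by adding a constant to $Y$.) Apply this to $X=-tD_0^2$ and $Y=t\{D_0,\gamma_4\}$, compressed to the lowest eigenspaces of $D_0^2$. By the min-max principle, the compressed traces increase to the full one.

Hence the continuous function $f(a)=e^{ta^2}Z(a)$ has a positive semidefinite kernel $f(a+a')$, since this property survives limits and averages. By the Bernstein--Widder theorem \cite{Widder}, such a function is the two-sided Laplace transform of a unique positive measure. Equivalently,
\begin{align}
Z(a)=\int e^{-t(a+\omega)^2}\,d\eta(\omega),\qquad\eta\ge0 .
\end{align}
The function $Z$ has period $2\pi T$, and by uniqueness so does $\eta$. Thus $Z$ is a positive superposition of translates of $\sum_ne^{-t(a+2\pi Tn)^2}$. By Jacobi's product formula this function is smallest at $a=\pi T$, where its ratio to its mean is $\sum_l(-1)^le^{-l^2\beta^2/4t}$. We conclude that
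\begin{align}
\boxed{\;Z(0)\ge\frac{N_c}{4\pi^2t^2}\sum_{l\in\mathbb Z}(-1)^l\,e^{-l^2\beta^2/4t}\;}\label{para}
\end{align}
The right side is the heat trace of free antiperiodic quarks. For a completely monotone cutoff, no gauge field can therefore reduce the number of retained modes $\Tr p(D^2)$ per unit volume. This is a bound of Vafa--Witten type \cite{VW} with the best constant. It is also a paramagnetic inequality in the spirit of \cite{HSS}. The known counterexample \cite{AS} involves a scalar potential, which is absent here.

\section{Consequences for the two-component fluid}

\subsection{Constitutive relations}

The identities and linear inequalities above survive averaging with any positive measure on gauge fields. This includes the quark determinant at zero baryon density. For the averaged coefficients, the superfluid parts of the axial and electric currents are
\begin{align}
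j^5_\mu=2K_{\mu\nu}\partial_\nu\theta,\qquad
j_i=2\sigma_{i4}\,\partial_4\theta+2\sigma_{ij}\,\partial_j\theta,\qquad
j_4=-2\sigma_{i4}\,\partial_i\theta .
\end{align}
The three electric terms are the Euclidean forms of the CME, CEE and CDW, in this order.

For spatial indices, (\ref{two}) needs no average over $k_4$. The CEE coefficient is therefore $2\sigma_{ij}=N_c\widetilde F_{ij}/2\pi^2$ for every cutoff, temperature and gluon field. The CME and CDW always share one coefficient. By (\ref{exact}), it equals $N_cB_i/2\pi^2$ for a cutoff band-limited to $1/T$, with no corrections in $B$, $T$ or the gluon field. After normalization, (\ref{star}) is such a cutoff.

For the rational cutoff, (\ref{aniso}) and (\ref{compare}) give $c^{1/2}K_{44}+3c^{-1/2}K_s\ge4\kappa$, where $K_s=\frac13\sum_iK_{ii}$ is the spatial stiffness. The choice $c^{1/2}=\min(1,2\kappa/K_{44})$ yields
\begin{align}
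K_s\ge\frac{2\kappa}{3}\,\min\Big(1,\frac{2\kappa}{K_{44}}\Big).
\end{align}
By (\ref{upper}), $K_s$ is thus bounded below in terms of the Dirac spectral density alone.

A magnetic field $B$ along $x_3$ gives a second bound. The Cauchy--Schwarz inequality for the form (\ref{form}) reads $\bar\sigma_{34}^2\le\bar K_{33}\bar K_{44}$. With (\ref{two}) and (\ref{compare}),
\begin{align}
\sqrt{K_{33}K_{44}}\ge\tau\,\frac{N_c|B|}{4\pi^2}.\label{magnetic}
\end{align}
The factor $\tau$ is absent for any cutoff at $T=0$, and for cutoffs band-limited to $1/T$. Eq.~(\ref{landau}) shows that the constant is then optimal. The lowest-Landau-level susceptibility $2K_{44}=N_c|B|/2\pi^2$, used in \cite{K} for free quarks, is in this sense a lower bound for arbitrary gluon fields.

\subsection{The near-zero band and the mass of $\theta$}

In \cite{K} the superfluid is identified with near-zero modes separated from the bulk by a gap \cite{Edwards}; see \cite{Ding} for the present status of these modes. Let us idealize this and assume that, at $k_4=0$ and all spatial twists, there are no eigenvalues with $\lambda_0<|\lambda|<\lambda_B$. Let $P$ project onto the modes with $|\lambda|\le\lambda_0$, and let $n_0$ be their density. For any $p$ that falls from 1 to 0 inside the gap,
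\begin{align}
K_{\mu\mu}(k)=\frac2V\sum_{n\in P,\;m\notin P}\frac{|(\gamma_\mu)_{nm}|^2}{\lambda_m^2-\lambda_n^2}\le\frac{2n_0}{\lambda_B^2-\lambda_0^2}.\label{gap}
\end{align}
The cutoff has dropped out. The quantum metric of the band is
\begin{align}
g_{\mu\mu}(k)=\frac1{2V}\Tr\Big(\frac{\partial P}{\partial k_\mu}\Big)^2=\frac1V\sum_{n\in P,\;m\notin P}\frac{|(\gamma_\mu)_{nm}|^2}{(\lambda_m-\lambda_n)^2}.
\end{align}
Corresponding terms of the two sums differ by the factor $(\lambda_m-\lambda_n)/(\lambda_m+\lambda_n)$, so
\begin{align}
\frac{\lambda_B-\lambda_0}{\lambda_B+\lambda_0}\;2g_{\mu\mu}\le K_{\mu\mu}\le\frac{\lambda_B+\lambda_0}{\lambda_B-\lambda_0}\;2g_{\mu\mu}.
\end{align}
For a narrow band the stiffness is twice the quantum metric, in analogy with flat-band superconductors \cite{PT}.

These results bear on whether $\theta$ is light. In the rest of this subsection we adopt the tree-level mass formula of \cite{K}, which is an assumption of the model. A constant $\theta$ acts as the vacuum angle $2\theta$. In our normalization the mass in direction $\mu$ is then $m_\mu^2=2\chi/K_{\mu\mu}$, where $\chi$ is the topological susceptibility. Eqs.~(\ref{finiteT}) and (\ref{gap}) give
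\begin{align}
\min_\mu m_\mu^2&\le\frac{8\pi^2\chi}{\tau N_c\Lambda^2}&&\text{(rational cutoff)},\\
\min_\mu m_\mu^2&\ge\frac{\chi}{n_0}\,(\lambda_B^2-\lambda_0^2)&&\text{(cutoff in the gap)}.
\end{align}
In the first case a small $\chi$ makes $\theta$ light, as argued in \cite{K}, and gluon fields cannot spoil this through the stiffness. In the second case it does not. A dilute gas of instantons has $\chi\approx n_0$, so for a narrow band the mass is at least of the order of the gap. In that regime a light $\theta$ must include bulk modes. The quantities $\chi$, $n_0$ and $\lambda_B$ are accessible on the lattice, so the distinction can be tested.

\section{Conclusion}

We have replaced the large-cutoff expansion behind the chiral superfluid by statements valid in every smooth gauge field. The two-form part of the family index fixes the anomalous currents. The four-form part bounds the stiffness, and shows that the coefficient $N_c\Lambda^2/4\pi^2$ is its exact minimum at zero temperature. Finite propagation speed carries both results to the plasma. The same inequality gives the optimal lower bound (\ref{para}) on the heat trace at any temperature.

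The results have limits. They concern Euclidean zero-frequency coefficients of the bosonized Lagrangian. They do not include the further corrections to the $\theta$ propagator from fluctuations of the topological charge density, nor real-time damping by sphalerons. They therefore do not prove that the plasma has a propagating superfluid mode. Finally, we do not claim that the thermal factor in (\ref{finiteT}) is optimal. Eq.~(\ref{para}) suggests that free thermal quarks minimize the stiffness as well, but we have not proved this.

\end{document}
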